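# A short proof of the persistence of subsonic phase transition waves in bistable chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann, Matthies, Schwetlick and Zimmer proved that the subsonic phase transition waves of the bi-quadratic Fermi–Pasta–Ulam chain persist when the potential is given a small spinodal region. We give a short proof of their theorem. The derivative of one unperturbed wave is a Green's function for the problem. When correctors are measured relative to the unperturbed wave, a single contraction estimate gives both existence and uniqueness, and an exact identity then gives the second-order error bound. The proof also yields uniqueness in a larger class. For waves obeying the entropy principle, it shows that the admissible width of the spinodal region does not shrink as the speed tends to the speed of sound.

## 1. Introduction

### 1.1 Setting

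Write $\Delta F(x)=F(x+1)-2F(x)+F(x-1)$. In the chain with potential $\frac12r^2-\Psi_\delta(r)$, the strain profile of a travelling wave with speed $c$ solves

$$c^2R''=\Delta\big(R-\Psi_\delta'(R)\big).\tag{1}$$

Here $\Psi_0'=\operatorname{sgn}$. For $\delta>0$ we assume

$$\Psi_\delta'(r)=\operatorname{sgn}r\ \text{ for }|r|\ge\delta,\qquad |\Psi_\delta'|\le C_\Psi,\qquad \operatorname{Lip}\Psi_\delta'\le C_\Psi/\delta ,$$

with $C_\Psi$ independent of $\delta$. This is Assumption 1 of [HMSZ] without the requirement $\Psi_\delta\in C^2$. Put

$$I_\delta=\tfrac12\int_{\mathbb R}(\Psi_\delta'-\operatorname{sgn})\,dr=\tfrac12\int_{-\delta}^{\delta}\Psi_\delta'\,dr,\qquad\text{so that}\quad |I_\delta|\le C_\Psi\delta .$$

For $c<1$ close to $1$, let $k_c$ be the positive root of $2\sin(k/2)=ck$. A *sinusoid* is a function $a\cos k_cx+b\sin k_cx$. A sinusoid $H$ is the *left tail* of $F$ if $F-H$ has a finite limit at $-\infty$. Right tails are defined in the same way.

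The theorem concerns the following unperturbed waves, due to Schwetlick and Zimmer. We state their result in the form in which [HMSZ] quote it as their starting point.

**Proposition A** ([SZ09, proof of Theorem 3.11], [SZ12, Theorem 1]). *There are $c_0\in(0,1)$ and $x_0,r_0,d_0,D_0>0$ such that the following holds for each $c\in[c_0,1)$. Equation (1) with $\delta=0$ has a solution $\bar R_0\in W^{2,\infty}(\mathbb R)$ with $\bar R_0(0)=0$, a finite limit at $+\infty$, and a left tail $\bar H$. For all $(\alpha,\beta)$ in a neighbourhood $U_c$ of $0\in\mathbb R^2$, the function*

$$R_0=\bar R_0+\alpha(\cos k_cx-1)+\beta\sin k_cx$$

*solves the same equation and satisfies*

- (a) $\|R_0\|_\infty\le D_0(1-c^2)^{-1}$;
- (b) $\pm R_0(x)>r_0$ *for* $\pm x>x_0$;
- (c) $R_0'(x)>d_0$ *for* $|x|<x_0$.

### 1.2 Results

**Theorem 1.** *For each $c_1\in(c_0,1)$ there are $\delta_0,\ell_0,C>0$ with the following property. For $0<\delta<\delta_0$, $c\in[c_0,c_1]$ and every $R_0$ from Proposition A, equation (1) has a solution*

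$$R=R_0-I_\delta+S,\qquad S\in W^{2,\infty}(\mathbb R),$$

*such that*

- (i) $S(0)=0$;
- (ii) *$S$ has a finite limit at $+\infty$;*
- (iii) *$S$ has a left tail, and if the left tail of $R_0$ is nonzero, then $S(x)-a_-R_0(x+d_-)$ converges as $x\to-\infty$ for suitable constants $a_-,d_-$;*
- (iv) $\|S\|_\infty\le C\delta^2$, $\ \|S'\|_\infty\le C\delta$, $\ \|S''\|_\infty\le C$;
- (v) $\pm R(x)\ge\delta$ *for* $\pm x\ge\ell_0$.

*It is the only solution in $W^{2,\infty}(\mathbb R)$ with* (i), (ii) *and* (v). *For small $\delta$ it is also the only one with* (i)–(iv).

Existence and uniqueness with (i)–(iv) is the main theorem of [HMSZ] (Theorem 3 there). That paper omits the proviso in (iii). The proviso excludes just one parameter value $(\alpha,\beta)\neq0$, so it is vacuous when $U_c$ is small. At that value the assertion without the proviso is false in general; see §3.2.

The authors of [HMSZ] ask, in the fourth remark after their theorem, whether $\delta_0$ can be chosen independently of $c_1$. We answer this for the waves that obey the entropy principle (see [HSZ]). These include $\bar R_0$ and a neighbourhood of it in the family.

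**Theorem 2.** *Restrict Theorem 1 to those $R_0$ whose right tail has amplitude at most that of their left tail. Then $\delta_0$ and $\ell_0$ can be chosen independently of $c_1$. The constant $C$ may still depend on $c_1$.*

### 1.3 Previous work and what is new

The only earlier proof of the persistence theorem that I know is the one in [HMSZ]. It has five stages:

1. pass to an integral equation and reduce to $I_\delta=0$ (Lemmas 4, 6, 7);
2. invert the linear part by subtracting poles in Fourier space (Lemmas 9, 10);
3. estimate the nonlinearity for profiles that cross the spinodal region monotonically (Lemma 11 to Lemma 13);
4. run a contraction on a subset of $W^{2,\infty}$ that encodes all three bounds in (iv) (Lemma 14);
5. prove uniqueness separately, assuming (v) with $\delta^\kappa$, $\kappa>\frac12$, in place of $\ell_0$ (Lemma 16, Proposition 17).

Buffoni, Schwetlick and Zimmer [BSZ1, BSZ2] later treated Frenkel–Kontorova chains by topological fixed point arguments. Those are existence results for a different equation.

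Three observations shorten the proof.

- **Nothing has to be inverted.** The function $\frac12\bar R_0'$ is already a Green's function with the required tails.
- **The contraction needs no derivatives and no monotonicity.** It takes place on the $\delta$-independent set $|S|\le\frac12|R_0|$. The same estimate gives uniqueness, with $\ell_0$ independent of $\delta$.
- **The bounds (iv) can be read off afterwards.** The order $\delta^2$ comes from the exact identity (9), which also explains the shift $-I_\delta$.

From [HMSZ] I keep the ansatz, the use of Banach's theorem, and the observation that $S(0)=0$ offsets the large Lipschitz constant of $\Psi_\delta'$. Superposing bi-quadratic waves is the idea behind the semi-analytical "shape function" method for piecewise linear forces [FCC, V, RV]. A pointwise bound relative to the unperturbed wave is used in [BSZ1] to preserve signs; here it defines the norm.

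Section 2 is the whole proof of Theorem 1. It uses Proposition A, which is needed even to state the theorem, and no lemma of [HMSZ]. Section 3 is not needed for Theorem 1. It constructs the Green's function directly, justifies the proviso in (iii), and proves Theorem 2.

## 2. Proof of Theorem 1

Put $m=\min(r_0,d_0)$ and $M=1+C_\Psi$. By (b), (c) and $R_0(0)=0$,

$$\operatorname{sgn}R_0(x)=\operatorname{sgn}x,\qquad |R_0(x)|\ge m\min(1,|x|).\tag{2}$$

By (a), equation (1) and the inequality $\|F'\|_\infty\le2\|F\|_\infty+\|F''\|_\infty$, there is $N=N(c_1)$ with $\|R_0'\|_\infty,\|R_0''\|_\infty\le N$. All of this applies in particular to $\bar R_0$.

Let $LF=\Delta F-c^2F''$. Then $LR_0=L\bar R_0=\Delta\operatorname{sgn}$. Hence $R=R_0-I_\delta+S$ solves (1) if and only if

$$LS=\Delta G_S,\qquad G_S(x):=\Psi_\delta'\big(R_0(x)-I_\delta+S(x)\big)-\operatorname{sgn}x .\tag{3}$$

Note that $|G_S|\le M$.

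### Step 1. The linear problem

**Lemma.** *Let $K=\frac12\bar R_0'$, and let $G\in L^\infty(\mathbb R)$ have compact support. Then*

$$\mathcal KG(x):=\int\big(K(x-y)-K(-y)\big)\,G(y)\,dy$$

*is the only solution $S\in W^{2,\infty}(\mathbb R)$ of $LS=\Delta G$ with* (i) *and* (ii). *It also satisfies* (iii).

*Proof.* Convolve $L\bar R_0=\Delta\operatorname{sgn}$ with $G$ and differentiate. Since $(\operatorname{sgn}*\,G)'=2G$, this gives $L(K*G)=\Delta G$ in distributions. As $L$ annihilates constants, $S=\mathcal KG$ solves the equation, and $S(0)=0$. The function $S$ is bounded and Lipschitz because $K$ is, and $c^2S''=\Delta(S-G)$ is bounded.

If $F$ has a finite limit at one end of the line and $F'$ is Lipschitz, then $F'\to0$ there (Barbălat's lemma). So $K\to0$ at $+\infty$ and $K-\frac12\bar H'\to0$ at $-\infty$. This gives (ii), and shows that $S$ has the left tail $\frac12\bar H'*G$. Every sinusoid is a multiple of a translate of any given nonzero sinusoid, so (iii) follows.

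For uniqueness, let $F$ be bounded and continuous, with $LF=0$ and a finite limit at $+\infty$. Its Fourier transform is supported in the finite set of real zeros of $c^2k^2-4\sin^2(k/2)$. Hence $F-F(+\infty)$ is a finite sum $\sum_j p_j(x)e^{ik_jx}$ with polynomials $p_j$ and distinct real $k_j$. Such a sum tends to $0$ only if it vanishes: divide by the highest power of $x$ and average against each $e^{-ik_jx}$. So $F$ is constant, and $F=0$ if $F(0)=0$. ∎

Since $|K|\le N/2$ and $\operatorname{Lip}K\le N/2$, the kernel of $\mathcal K$ is at most $N\min(1,|x|)$ in absolute value. With $B=N/m$, (2) therefore gives

$$|K(x-y)-K(-y)|\le B\,|R_0(x)|\qquad(x\in\mathbb R,\ |y|\le1).\tag{4}$$

In the norm $\|S\|_*=\sup_{x\ne0}|S(x)/R_0(x)|$, this yields

$$\|\mathcal KG\|_*\le B\|G\|_{L^1}\qquad\text{if }\operatorname{supp}G\subset[-1,1].\tag{5}$$

### Step 2. Existence and uniqueness

Set

$$\ell_0=\min\Big(1,\frac1{8BM^2}\Big),\qquad \delta_0=\frac{m\ell_0}{2M},\qquad \ell=\frac{2M\delta}{m}<\ell_0.\tag{6}$$

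Let $X$ be the set of continuous $S$ with $|S|\le\frac12|R_0|$. It is complete for $\|\cdot\|_*$, because $S\mapsto S/R_0$ identifies it with a closed ball of $C_b(\mathbb R\setminus\{0\})$.

If $S$ is continuous and $R=R_0-I_\delta+S$ satisfies (v), then $G_S$ vanishes outside $[-\ell_0,\ell_0]$. By (5), $\|\mathcal KG_S\|_*\le2BM\ell_0\le\frac12$. Thus

$$\text{(v)}\ \Longrightarrow\ \mathcal KG_S\in X.\tag{7}$$

Now let $S,\tilde S\in X$. At points where $|R_0(x)|\ge2M\delta$ we have

$$\operatorname{sgn}(x)\,R(x)\ge\tfrac12|R_0(x)|-|I_\delta|\ge\delta,\qquad\text{hence}\qquad G_S(x)=0,\tag{8}$$

and likewise $G_{\tilde S}(x)=0$. By (2), these points include all $|x|\ge\ell$. So every $S\in X$ satisfies (v), and by (7) the map $S\mapsto\mathcal KG_S$ sends $X$ into itself. At the remaining points,

$$|G_S-G_{\tilde S}|\le\frac M\delta\,|R_0|\,\|S-\tilde S\|_*\le2M^2\|S-\tilde S\|_* .$$

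They lie in $[-\ell,\ell]$, so (5) gives

$$\|\mathcal KG_S-\mathcal KG_{\tilde S}\|_*\le4BM^2\ell\,\|S-\tilde S\|_*\le\tfrac12\|S-\tilde S\|_* .$$

Hence there is exactly one $S\in X$ with $S=\mathcal KG_S$. It satisfies (v). By the Lemma it belongs to $W^{2,\infty}(\mathbb R)$, solves (3), and satisfies (i)–(iii).

Conversely, let $\tilde S\in W^{2,\infty}(\mathbb R)$ solve (3) and satisfy (i), (ii) and (v). The Lemma gives $\tilde S=\mathcal KG_{\tilde S}$, and then (7) gives $\tilde S\in X$. So $\tilde S=S$.

Finally, suppose that $\tilde S$ satisfies (i) and (iv), with any fixed constant $C$. For small $\delta$ we then have $|\tilde S(x)|\le\frac m2\min(1,|x|)$. By (2), $\tilde S$ lies in $X$ and so satisfies (v). This proves both uniqueness statements.

### Step 3. The bounds (iv)

Let $S$ be the fixed point and $G=G_S$. Then $\operatorname{supp}G\subset[-\ell,\ell]$ and $\|G\|_{L^1}\le2M\ell=O(\delta)$. The implied constants in this step depend only on $m,M,N,c_0$. From $S=\mathcal KG$ and (3),

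$$\|S\|_\infty,\ \|S'\|_\infty\le N\|G\|_{L^1}=O(\delta),\qquad \|S''\|_\infty\le4c_0^{-2}\big(\|S\|_\infty+M\big)=O(1).$$

It remains to improve the first bound. Put $r_\pm=R(\pm\ell)$, so that $\pm r_\pm\ge\delta$ by (8). Then

$$\int_{-\ell}^{\ell}\Psi_\delta'(R)R'\,dy=\int_{r_-}^{r_+}\Psi_\delta'\,dr=r_++r_-+2I_\delta,
\qquad
\int_{-\ell}^{\ell}\operatorname{sgn}(y)R'\,dy=r_++r_--2R(0).$$

Since $R(0)=-I_\delta$, the two integrals are equal. That is,

$$\int G\,R'\,dy=0.\tag{9}$$

As $R_0'(0)\ge m$, it follows that

$$m\,\Big|\int G\,dy\Big|\le\Big|\int G(y)\big(R_0'(0)-R'(y)\big)\,dy\Big|\le\big(N\ell+\|S'\|_\infty\big)\|G\|_{L^1}=O(\delta^2).$$

The function $y\mapsto K(x-y)-K(-y)$ is bounded by $N$ and is $N$-Lipschitz. Comparing it with its value at $y=0$ gives

$$|S(x)|\le N\Big|\int G\,dy\Big|+N\ell\,\|G\|_{L^1}=O(\delta^2).$$

This completes the proof of Theorem 1. ∎

## 3. Complements

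### 3.1 A direct construction of the Green's function

Taking $K$ from Proposition A hides no work: it can also be built directly by a contour shift, a classical device for such lattice problems (see for example [TV]). We need the resulting formula below.

Let $\Lambda(x)=\max(1-|x|,0)$, so that $(\Lambda*F)''=\Delta F$ and $\Lambda'=\frac12\Delta\operatorname{sgn}$. Let

$$\lambda(z)=\int\Lambda(x)e^{-izx}\,dx=\frac{4\sin^2(z/2)}{z^2}.$$

Write $k=k_c$. As in [HMSZ], $c_0$ is so close to $1$ that the only real zeros of $\lambda-c^2$ are the simple zeros $\pm k$. Since $\lambda(z)=O(|z|^{-2})$ in horizontal strips, there are no other zeros in some strip $|\operatorname{Im}z|\le\eta$. Define

$$K_\pm(x)=\frac1{2\pi}\int_{\mathbb R\pm i\eta}\frac{\lambda(z)}{\lambda(z)-c^2}\,e^{izx}\,dz .$$

The integrals converge absolutely, and $|K_\pm(x)|\le Ce^{\mp\eta x}$. The residue theorem gives $K_+=K_--\gamma k^{-1}\sin kx$, where $\gamma=-2c^2k/\lambda'(k)>0$. Hence

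$$K_+(x)=-\gamma\,\frac{\sin kx}{k}\,\mathbf 1_{x<0}+E(x),\qquad |E(x)|\le Ce^{-\eta|x|}.\tag{10}$$

By Fourier inversion,

$$\Lambda*K_+-c^2K_+=\Lambda.\tag{11}$$

So $K_+$ is bounded and Lipschitz, and $LK_+=\Lambda''=LK$. Both $K_+$ and $K$ tend to $0$ at $+\infty$. The uniqueness argument in the Lemma now gives $K=K_+$.

Put $A=\gamma/k^2$ and $p=2A+\alpha$. Integrating (10) gives

$$-R_0(x)=p\,(1-\cos kx)-\beta\sin kx-2\int_0^xE\,dy\qquad(x<0).\tag{12}$$

Thus the left tail of $R_0$ has amplitude $\sqrt{p^2+\beta^2}$. Its right tail has amplitude $\sqrt{\alpha^2+\beta^2}$.

### 3.2 The proviso in (iii)

By (12), the left tail of $R_0$ vanishes only for $(\alpha,\beta)=(-2A,0)$. If $U_c$ contains this point, then (iii) without the proviso would say that the corresponding $S$ converges at $-\infty$.

This fails for small $\delta$ whenever $|\Psi_\delta'|\le1$. In that case $yG_S(y)\le0$ for all $y$. Moreover, $G_S$ is not almost everywhere zero, since it has a jump at $0$. By (10), the left tail of $S$ takes at $x=0$ the value

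$$\frac\gamma k\int\sin(ky)\,G_S(y)\,dy ,$$

which is negative as soon as $k\ell<\pi$. So $S$ oscillates at $-\infty$.

### 3.3 Proof of Theorem 2

The hypothesis means $\alpha^2\le(2A+\alpha)^2$, that is, $p\ge A$.

Section 2 works with any $B$ for which (4) holds. By (6), $\ell_0$ and $\delta_0$ depend only on $m$, $M$ and $B$, and the first two do not depend on $c_1$. On each interval $[c_0,c_2]$ with $c_2<1$ we already have a uniform $B$. It therefore suffices to prove (4) with a uniform $B$ for $c$ near $1$. Below, $C$ denotes constants independent of such $c$ and of $R_0$.

*Uniformity of (10).* The function $\lambda(z)-1=-z^2/12+O(z^4)$ has no real zero other than the double zero at $0$. Fix $\eta$ so that it has no other zero in the strip $|\operatorname{Im}z|\le\eta$. Since $\lambda\to0$ at infinity in the strip, $|\lambda-1|$ is bounded below there outside any neighbourhood of $0$.

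For $c$ near $1$, Rouché's theorem shows that $\lambda-c^2$ has exactly two zeros in the strip, necessarily $\pm k$. It is also uniformly bounded away from zero on the two edges. So (10) holds with uniform $\eta$ and $C$. As $c\to1$ we have $k\to0$ and $\gamma\to12$, so we may assume $\gamma\le C$ and $A\ge1$.

The first term on the right of (10) is $\gamma$-Lipschitz. Hence (11) gives

$$\operatorname{Lip}K\le c^{-2}\big(\gamma+2\|E\|_\infty+1\big)\le C.\tag{13}$$

*A pointwise bound.* We claim that

$$|K(x)|\le|R_0(x)|+C\qquad(x\in\mathbb R).\tag{14}$$

For $x\ge0$ this is clear from (10). For $x<0$, the left side of (12) is positive and the integral is uniformly bounded. Minimising the trigonometric part gives $\sqrt{p^2+\beta^2}\le p+C$. Since $p\ge A\ge1$, it follows that $\beta^2\le Cp$.

With $s=|\sin(kx/2)|$, (12) now yields

$$|R_0(x)|\ge2ps^2-2|\beta|s-C\ge ps^2-\frac{\beta^2}p-C\ge As^2-C .$$

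On the other hand, (10) yields

$$|K(x)|\le\frac{2\gamma s}{k}+C\le\gamma\Big(\frac{s^2}{k^2}+1\Big)+C\le As^2+C .$$

This proves (14).

*Conclusion.* Let $|y|\le1$. By (13) and (14), the quantity $|K(x-y)-K(-y)|$ is at most $C|x|$ and also at most $|R_0(x)|+C$. By (2) it is therefore at most $(1+C/m)|R_0(x)|$. This is (4) with a uniform $B$. ∎

## References

[BSZ1] B. Buffoni, H. Schwetlick, J. Zimmer, *Travelling waves for a Frenkel–Kontorova chain*, arXiv:1507.03189.

[BSZ2] B. Buffoni, H. Schwetlick, J. Zimmer, *Travelling heteroclinic waves in a Frenkel–Kontorova chain with anharmonic on-site potential*, arXiv:1607.08534.

[FCC] N. Flytzanis, S. Crowley, V. Celli, *High velocity dislocation motion and interatomic force law*, J. Phys. Chem. Solids 38 (1977), 539–552.

[HMSZ] M. Herrmann, K. Matthies, H. Schwetlick, J. Zimmer, *Subsonic phase transition waves in bistable lattice models with small spinodal region*, SIAM J. Math. Anal. 45 (2013), 2625–2645. Statement numbers refer to arXiv:1206.0268.

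[HSZ] M. Herrmann, H. Schwetlick, J. Zimmer, *On selection criteria for problems with moving inhomogeneities*, Contin. Mech. Thermodyn. 24 (2012), 21–36.

[RV] P. Rosakis, A. Vainchtein, *New solutions for slow moving kinks in a forced Frenkel–Kontorova chain*, arXiv:1205.3006.

[SZ09] H. Schwetlick, J. Zimmer, *Existence of dynamic phase transitions in a one-dimensional lattice model with piecewise quadratic interaction potential*, SIAM J. Math. Anal. 41 (2009), 1231–1271.

[SZ12] H. Schwetlick, J. Zimmer, *Kinetic relations for a lattice model of phase transitions*, Arch. Ration. Mech. Anal. 206 (2012), 707–724.

[TV] L. Truskinovsky, A. Vainchtein, *Kinetics of martensitic phase transitions: lattice model*, SIAM J. Appl. Math. 66 (2005), 533–553.

[V] A. Vainchtein, *The role of spinodal region in the kinetics of lattice phase transitions*, J. Mech. Phys. Solids 58 (2010), 227–240.
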